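\documentclass[reqno,10pt]{amsart}

\usepackage[top=2.0cm,bottom=2.0cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks

\def\d{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
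\title[The Navier-Stokes-Fourier limit for fermions]{A Short Proof of the Incompressible Navier-Stokes-Fourier Limit from the Boltzmann-Fermi-Dirac Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Xiong and Zhou showed that the hard sphere Boltzmann-Fermi-Dirac equation in the diffusive scaling has global solutions near equilibrium, with bounds uniform in the Knudsen number $\ep$, and that these solutions converge to a solution of the incompressible Navier-Stokes-Fourier equations. We give a short proof of both statements. The uniform bound comes from a Laplace transform in time and the fact that a product of two nonzero polynomials is nonzero. The limit comes from one Strichartz inequality, which shows that the incompressible moments form a Cauchy family. They converge in $L^2(\R^3)$ at the rate $\ep^{1/4}$, uniformly in time, also for ill-prepared data. The proof uses no modified energy functional, no spectral analysis of the linearized equation and no extraction of subsequences.\\

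\noindent\textsc{Keywords.} Boltzmann-Fermi-Dirac equation, Global solutions, Hydrodynamic limit, Acoustic waves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{The Boltzmann-Fermi-Dirac equation}
Consider a dilute gas of fermions in $\R^3$ with Knudsen number $0<\ep<1$. In the diffusive scaling, its occupation number $F_\ep(t,x,v)$ solves
\begin{equation}\label{BFD}
  \partial_tF_\ep+\frac1\ep v\cdot\nabla_xF_\ep=\frac1{\ep^2}\cC(F_\ep),\qquad t>0,\quad x,v\in\R^3,
\end{equation}
where, for hard spheres,
\begin{equation}\label{coll}
  \cC(F)=\iint_{\R^3\times\mathbb{S}^2}b\,\big[F'F_*'(1-F)(1-F_*)-FF_*(1-F')(1-F_*')\big]\,\d\omega\,\d v_*,
  \qquad b=|(v_*-v)\cdot\omega|.
\end{equation}
Here $F,F_*,F',F_*'$ are the values of $F$ at $v$, $v_*$ and
\[
  v'=v+[(v_*-v)\cdot\omega]\omega,\qquad v_*'=v_*-[(v_*-v)\cdot\omega]\omega .
\]
The measure $b\,\d\omega\,\d v_*\d v$ is invariant under the exchanges $v\leftrightarrow v_*$ and $(v,v_*)\leftrightarrow(v',v_*')$. Every function $p$ in
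\[
  \cK=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}
\]
satisfies $p+p_*=p'+p_*'$. We work near the Fermi-Dirac equilibrium $\mu$ and write
\[
  \mu=\frac1{1+e^{|v|^2/2-1}},\qquad m=\mu(1-\mu),\qquad F_\ep=\mu+\ep mg_\ep .
\]
The terms of degree four in \eqref{coll} cancel, and $\cC(\mu)=0$. Hence
\begin{equation}\label{expand}
  \cC(\mu+mg)=m\big\{-Lg+Q(g,g)+T(g,g,g)\big\}
\end{equation}
with $L$ linear, $Q$ bilinear and $T$ trilinear. The Cauchy problem for \eqref{BFD} becomes
\begin{equation}\label{pert}
  \left\{
  \begin{aligned}
  &\partial_tg_\ep+\frac1\ep v\cdot\nabla_xg_\ep+\frac1{\ep^2}Lg_\ep=\frac1\ep\Gamma_\ep(g_\ep),
  \qquad \Gamma_\ep(g)=Q(g,g)+\ep T(g,g,g),\\
  &g_\ep|_{t=0}=g_{\ep,0}.
  \end{aligned}\right.
\end{equation}
With $\cN=\mu\mu_*(1-\mu')(1-\mu_*')=\mu'\mu_*'(1-\mu)(1-\mu_*)$, the linear operator and the collision frequency are
\begin{equation}\label{defL}
  Lg=\frac1m\iint b\,\cN\,(g+g_*-g'-g_*')\,\d\omega\,\d v_*,\qquad
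  \nu=\frac1m\iint b\,\cN\,\d\omega\,\d v_* .
\end{equation}
Formulas for $Q$ and $T$ are given in \eqref{defQT}.

\subsection{Well-posedness and hydrodynamic limits}
The operator \eqref{coll} is due to Nordheim \cite{No} and to Uehling and Uhlenbeck \cite{UU}. Global weak solutions were constructed by Dolbeault \cite{Do} and P.-L.~Lions \cite{PLL}, and solutions near equilibrium by Ouyang and Wu \cite{OW}. Zakrevskiy \cite{Za} derived the Navier-Stokes-Fourier limit of \eqref{pert} formally, as Bardos, Golse and Levermore \cite{BGL} had done for classical gases. The limit was proved by Jiang, Xiong and Zhou \cite{JXZ}, and their two theorems are the subject of this paper.

Two methods are available for such results. The first is the energy method of Guo \cite{Guo1,Guo2}, which \cite{JXZ} follows in the form given by Jiang, Xu and Zhao \cite{JXuZ}. One builds local solutions, controls the macroscopic part through a system of thirteen moments and a modified energy, continues the solutions, and passes to the limit by compactness. Choi, Hwang and Hyun \cite{CHH} recently combined this scheme with a local dispersive estimate for a quantum Fokker-Planck equation.

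The second method goes back to Bardos and Ukai \cite{BU} and rests on the spectral theory of Ellis and Pinsky \cite{EP}. It was developed by Gallagher and Tristani \cite{GT} and by Gervais and Lods \cite{GL}, and applied to fermions by Jiang, Wang and Zhou \cite{JWZ} and by Gervais \cite{Ge}. Among these works, \cite{Ge} is the closest to ours. It treats small ill-prepared data globally in time. It also covers other kernels and describes the initial layers, which we do not. Its proof takes from \cite{GL} the splitting of the linearized semigroup into kinetic, acoustic and incompressible parts, together with linear and bilinear estimates for each part.

The proof below needs neither the modified energy nor the spectral theory. It has three steps.
\begin{itemize}
\item[(1)] The collision operator is estimated once, before it is expanded around $\mu$ (Lemma \ref{lem-C}). The bounds for $Q$ and $T$, uniqueness and the Pauli bounds $0\leqslant F_\ep\leqslant1$ all follow from this estimate.
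\item[(2)] After a Fourier transform in $x$ and a Laplace transform in $t$, free transport is multiplication by a polynomial in $v$. Such a multiplication is injective on $\cK$. This gives the macroscopic dissipation (Lemma \ref{lem-poly} and Proposition \ref{prop-lin}), and one contraction on $[0,\infty)$ gives the solution.
\item[(3)] The Strichartz inequality on unit time intervals, summed with the help of the dissipation, bounds the acoustic part by $\ep^{1/4}$ in $L^4((0,\infty)\times\R^3)$ (Lemma \ref{lem-ac}). The other moments then solve the fluid equations up to a small error, and the energy inequality for the heat equation shows that they converge. The fluid solution is constructed in the process.
\end{itemize}
Besides Sobolev inequalities and the $L^4$ boundedness of the Riesz transforms, we quote three classical results: the coercivity \eqref{Grad} of the linearized operator for classical hard spheres, J.-L.~Lions' theorem on linear evolution equations, and Strichartz's inequality \eqref{Str}. No result on the quantum equation is quoted.

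Several ideas come from earlier work. Step (1) uses Carleman's parametrization of collisions \cite{Ca}, a Gaussian weight that decreases in time as in Ukai \cite{Uk}, and truncation to $[0,1]$ as in \cite{Do}. The injectivity in step (2) is the coupling condition of Shizuta and Kawashima \cite{SK}. Using an inequality in space and time in place of a modified energy is in the spirit of Albritton, Armstrong, Mourrat and Novack \cite{AAMN}. Strichartz estimates were brought to incompressible limits by Desjardins and Grenier \cite{DG}; see also Danchin \cite{Da}. The computation of the fluxes in step (3) is that of \cite{BGL,Za}.

\medskip
{\bf Notation.} We fix an integer $N\geqslant2$. The symbols $\lesssim$ and $\simeq$ hide positive constants that depend at most on $N$. For functions of $v$ we put
\[
  \la f\ra=\int_{\R^3}fm\,\d v,\qquad \la f,g\ra=\la f\bar g\ra,\qquad
  |f|_k^2=\big\la(1+|v|)^k|f|^2\big\ra\quad(k=-1,0,1),
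\]
and call $\cH_k$ the Hilbert space with norm $|\cdot|_k$. Thus $\cH_{-1}$ is the dual of $\cH_1$, and $L^2_v:=\cH_0$. We write $\bP$ for the orthogonal projection of $\cH_0$ onto $\cK$, and $f^\perp=f-\bP f$. Since $\cK$ has finite dimension, $|\bP f|_1\lesssim|f|_0$. For functions of $(x,v)$ we put
\[
  \|f\|_{n,k}^2=\sum_{|\alpha|\leqslant n}\int_{\R^3}|\partial_x^\alpha f|_k^2\,\d x .
\]
The energy and the dissipation rates of \cite{JXZ} are
\[
  \cE_N(g)=\|g\|_{N,0},\qquad \cD_N^{mic}(g)=\|\nu^{1/2}g^\perp\|_{N,0},\qquad
  \cD_N^{mac}(g)^2=\sum_{0<|\alpha|\leqslant N}\|\nu^{1/2}\partial_x^\alpha\bP g\|_{0,0}^2 .
\]
A hat denotes the Fourier transform in $x$. We write $\nabla=\nabla_x$ and $|D|=(-\Delta_x)^{1/2}$, and $\cP$ is the Leray projection. The norm of $L^p(0,\infty;E)$ is written $\|\cdot\|_{L^pE}$.

\subsection{Main results}
By a global solution of \eqref{pert} we mean a function $g_\ep\in L^\infty([0,\infty);H^N_xL^2_v)$ such that $F_\ep$ solves \eqref{BFD}, with the prescribed initial value, in the sense of distributions. For such functions $\cC(F_\ep)$ is locally square integrable; see the proof of Lemma \ref{lem-uniq}.

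\begin{theorem}\label{th1}
Let $\Theta>1$. There are $\delta_0,c_0>0$, depending only on $N$ and $\Theta$, with the following property. If $0<\ep<1$ and $\cE_N(g_{\ep,0})\leqslant\delta_0$, then \eqref{pert} has exactly one global solution $g_\ep$. It is continuous in time with values in $H^N_xL^2_v$, and
\begin{equation}\label{energy}
  \sup_{t\geqslant0}\cE_N(g_\ep)^2+c_0\int_0^\infty\Big\{\frac1{\ep^2}\cD_N^{mic}(g_\ep)^2+\cD_N^{mac}(g_\ep)^2\Big\}\,\d t
  \leqslant\Theta\,\cE_N(g_{\ep,0})^2 .
\end{equation}
If $0\leqslant F_\ep\leqslant1$ at $t=0$, then $0\leqslant F_\ep\leqslant1$ at all times.
\end{theorem}

To state the limit, set
\begin{gather*}
  E_2=\la v_1^2\ra,\qquad K_A=\frac{\la|v|^4\ra}{2\la|v|^2\ra},\qquad K_g=K_A-1,\qquad \psi=\frac{|v|^2}2-K_A,\\
  C_A=\la(1-2\mu)\psi^2v_1^2\ra,\qquad A=\psi v,\qquad B=v\otimes v-\frac{|v|^2}3I .
\end{gather*}
The choice of $K_A$ means that $\la\psi|v|^2\ra=0$. Consequently the components of $A$ and $B$ are orthogonal to $\cK$. By Proposition \ref{prop-L} and the Lax-Milgram lemma, there are unique $A^\sharp,B^\sharp$ with components in $\cH_1\cap\cK^\perp$ such that $LA^\sharp=A$ and $LB^\sharp=B$, and the numbers
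\[
  \nu_*=\la B^\sharp_{12}B_{12}\ra,\qquad\kappa_*=\la A_1^\sharp A_1\ra
\]
are positive. The limiting system is
\begin{equation}\label{NSF}
  \left\{
  \begin{aligned}
  &E_2(\partial_t\ru+\ru\cdot\nabla\ru)+\nabla p=\nu_*\Delta\ru,\qquad\nabla\cdot\ru=0,\\
  &C_A(\partial_t\theta+\ru\cdot\nabla\theta)=\kappa_*\Delta\theta,\\
  &\ru|_{t=0}=\cP\ru_0,\qquad\theta|_{t=0}=\frac{K_g\theta_0-\rho_0}{K_g+1}.
  \end{aligned}\right.
\end{equation}

\begin{theorem}\label{th2}
Suppose that $\delta_0$ is small enough. Let $(\rho_0,\ru_0,\theta_0)\in H^N(\R^3)$, and let $g_\ep$ be the solutions of Theorem \ref{th1} for data of the form
\[
  g_{\ep,0}=\rho_0+\ru_0\cdot v+\theta_0\Big(\frac{|v|^2}2-K_g\Big)+g_{\ep,0}^\perp,\qquad\cE_N(g_{\ep,0})\leqslant\delta_0,
\]
where the microscopic part $g^\perp_{\ep,0}$ may depend on $\ep$ in any way. Then \eqref{NSF} has a unique solution
\[
  (\ru,\theta)\in C([0,\infty);H^{N-1})\cap L^\infty([0,\infty);H^N).
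\]
For $0<\eta\leqslant N$, the moments satisfy
\begin{equation}\label{rate}
  \sup_{t\geqslant0}\Big\{\big\|E_2^{-1}\cP\la vg_\ep\ra-\ru\big\|_{H^{N-\eta}(\R^3)}
  +\big\|C_A^{-1}\la\psi g_\ep\ra-\theta\big\|_{H^{N-\eta}(\R^3)}\Big\}\lesssim\ep^{\eta/(4N)} .
\end{equation}
Moreover, $g_\ep\to\ru\cdot v+\theta\psi$ weak-$\star$ in $t$ and strongly in $H^{N-\eta}_xL^2_v$. That is, for every $\chi\in L^1(0,\infty)$,
\begin{equation}\label{weak}
  \lim_{\ep\to0}\Big\|\int_0^\infty\chi(t)\,(g_\ep-\ru\cdot v-\theta\psi)\,\d t\Big\|_{H^{N-\eta}_xL^2_v}=0 .
\end{equation}
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{JXZ}, where $N\geqslant4$ is assumed and no rate is given. We correct two slips in the statements of the arXiv version. First, \eqref{energy} is printed there with $\Theta=1$. This cannot hold unless $g_{\ep,0}=0$, because the supremum alone is at least $\cE_N(g_{\ep,0})^2$. Theorem \ref{th1} allows every larger constant. Second, the factor $E_2^{-1}$ in \eqref{rate} is missing from the statement there, although it appears in the proof.

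The smallness assumption in \cite[Theorem 1.2]{JXZ} is imposed separately on $(\rho_0,\ru_0,\theta_0)$ and $g_{\ep,0}^\perp$. It implies ours once $\delta_0$ is divided by a fixed constant. The formulas given there for $\nu_*$ and $\kappa_*$ result from writing $A^\sharp=\alpha_L(|v|)A$ and $B^\sharp=\beta_L(|v|)B$, a representation that we do not need.
\end{remark}

Section \ref{sec2} contains the estimates for $L$, $Q$ and $T$. Theorem \ref{th1} is proved in Section \ref{sec3}, and Theorem \ref{th2} in Section \ref{sec4}.

\section{Basic estimates}\label{sec2}
We treat $L$ by comparison with the classical operator, and then obtain $Q$ and $T$ from a single estimate for $\cC$.

\subsection{The linear operator $L$}
Let $M=e^{-|v|^2/2}$. The linearized Boltzmann operator for classical hard spheres satisfies
\begin{equation}\label{Grad}
  \iiint b\,MM_*\,|f+f_*-f'-f_*'|^2\,\d\omega\,\d v_*\d v\gtrsim\inf_{p\in\cK}\int(1+|v|)\,|f-p|^2M\,\d v
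\end{equation}
whenever the right side is finite; see Grad \cite{Gr}, and Mouhot \cite{Mo} for a constructive proof.

\begin{proposition}\label{prop-L}
We have $\nu\simeq1+|v|$. The operator $L:\cH_1\to\cH_{-1}$ is bounded and symmetric, commutes with orthogonal transformations of $v$, and vanishes on $\cK$. There is $\lambda>0$ such that
\begin{equation}\label{coer}
  \la Lf,f\ra\geqslant\lambda|f^\perp|_1^2,\qquad f\in\cH_1 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\mu\simeq m\simeq M$ and $1-\mu\simeq1$, we have $\cN\simeq MM_*$. This gives $\nu\simeq\int|v-v_*|M_*\d v_*\simeq1+|v|$. The symmetries of $b\,\cN\,\d\omega\,\d v_*\d v$ give
\[
  \la Lf,g\ra=\frac14\iiint b\,\cN\,(f+f_*-f'-f_*')\,\overline{(g+g_*-g'-g_*')}\,\d\omega\,\d v_*\d v .
\]
By the Cauchy-Schwarz inequality this is at most $4|\nu^{1/2}f|_0|\nu^{1/2}g|_0$ in modulus. The formula also shows the symmetry, the invariance and $L\cK=0$. Finally, \eqref{Grad} gives $\la Lf,f\ra\gtrsim\inf_{p\in\cK}|f-p|_1^2$, and $|f^\perp|_1=|(f-p)^\perp|_1\lesssim|f-p|_1$ for every $p\in\cK$.
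\end{proof}

\subsection{The nonlinear operators $Q$ and $T$}
We have $\cC(F)=\cC_2(F,F)+\cC_3(F,F,F)$, where
\begin{align*}
  \cC_2(F,G)&=\iint b\,(F'G_*'-FG_*)\,\d\omega\,\d v_*,\\
  \cC_3(F,G,H)&=\iint b\,\big\{FG_*(H'+H_*')-F'G_*'(H+H_*)\big\}\,\d\omega\,\d v_* .
\end{align*}
In \eqref{expand} we may therefore take
\begin{equation}\label{defQT}
\begin{aligned}
  mQ(f,g)&=\cC_2(mf,mg)+\cC_3(\mu,mf,mg)+\cC_3(mf,\mu,mg)+\cC_3(mf,mg,\mu),\\
  mT(f,g,h)&=\cC_3(mf,mg,mh).
\end{aligned}
\end{equation}
For $\frac14\leqslant\gamma\leqslant\frac12$, define
\[
  [F]_k^2=\int_{\R^3}(1+|v|)^k|F|^2e^{\gamma|v|^2}\,\d v .
\]

\begin{lemma}\label{lem-C}
Uniformly in $\gamma\in[\frac14,\frac12]$,
\begin{align*}
  [\cC_2(F,G)]_{-1}&\lesssim[F]_1[G]_0+[F]_0[G]_1,\\
  [\cC_3(F,G,H)]_{-1}&\lesssim\big([F]_1[G]_0+[F]_0[G]_1\big)[H]_0 .
\end{align*}
The same bounds hold when every term of the integrands is replaced by its modulus.
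\end{lemma}

\begin{proof}
We may assume $F,G,H\geqslant0$. In this proof $M=e^{-\gamma|v|^2}$.

\emph{The terms $FG_*$, $F'G_*'$ and $F'G_*'H_*$.} Put $f=F/M$, $g=G/M$ and $\d\Pi=b\,MM_*\,\d\omega\,\d v_*\d v$. By duality it is enough to integrate against $\phi(v)\geqslant0$ with $\int(1+|v|)\phi^2M\,\d v=1$. Since $M'M_*'=MM_*$, the three terms become
\[
  \int fg_*\cdot\phi\,\d\Pi,\qquad\int f'g_*'\cdot\phi\,\d\Pi,\qquad\int f'g_*'\cdot H_*\phi\,\d\Pi .
\]
The invariance of $\d\Pi$ and the bound $b\leqslant|v|+|v_*|$ give
\[
  \|f'g_*'\|_{L^2(\Pi)}=\|fg_*\|_{L^2(\Pi)}\lesssim[F]_1[G]_0+[F]_0[G]_1,\qquad
  \|\phi\|_{L^2(\Pi)}\lesssim1,\qquad\|H_*\phi\|_{L^2(\Pi)}\lesssim[H]_0 .
\]
The Cauchy-Schwarz inequality gives the required bounds.

\emph{The terms $FG_*H'$, $FG_*H_*'$ and $HF'G_*'$.} In each of them one factor is evaluated at $v$ and leaves the integral. So it suffices to prove that, for every $v$ and all $G,H\geqslant0$,
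\begin{equation}\label{freq}
  \iint b\,\big(G_*H'+G_*H_*'+G'H_*'\big)\,\d\omega\,\d v_*\lesssim[G]_0[H]_0 .
\end{equation}
Let $y=v'-v$ and $z=v_*'-v$. Then $y\perp z$, $v_*=v+y+z$ and $b=|y|$. For fixed $\omega$ we have $y=r\omega$ and $\d v_*=\d r\,\d z$, with $r\in\R$ and $z\in\omega^\perp$. Polar coordinates in $y$ then give Carleman's formula
\[
  \iint b\,\Phi(y,z)\,\d\omega\,\d v_*=2\int_{\R^3}\frac{\d y}{|y|}\int_{y^\perp}\Phi(y,z)\,\d z .
\]
The measure on the right is $2\delta(y\cdot z)\,\d y\,\d z$, which is symmetric in $y$ and $z$. Hence the first two terms of \eqref{freq} are equal. Note also that
\[
  \int_{y^\perp}\big(1+|z|^{-1}\big)M(v_0+z)\,\d z\lesssim1\qquad\text{for all }v_0\in\R^3,\ y\neq0 .
\]
By the Cauchy-Schwarz inequality,
\begin{align*}
  \Big(\iint b\,G_*H'\Big)^2&\leqslant\iint\frac{G_*^2}{M_*}\cdot\iint b^2H'^2M_*\\
  &=8\pi[G]_0^2\int_{\R^3}H(v+y)^2\int_{y^\perp}M(v+y+z)\,\d z\,\d y\lesssim[G]_0^2[H]_0^2,
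\end{align*}
and
\[
  \Big(\iint b\,G'H_*'\Big)^2\leqslant\iint b\,\frac{|y|}{|z|}\frac{G'^2}{M'}M_*'\cdot\iint b\,\frac{|z|}{|y|}\frac{H_*'^2}{M_*'}M' .
\]
The first factor on the right equals
\[
  2\int_{\R^3}\frac{G(v+y)^2}{M(v+y)}\int_{y^\perp}\frac{M(v+z)}{|z|}\,\d z\,\d y\lesssim[G]_0^2 .
\]
By symmetry the second factor is $\lesssim[H]_0^2$. This proves \eqref{freq}.
\end{proof}

For $\gamma=\frac12$ we have $[mf]_k\simeq|f|_k$ and $[\mu]_1<\infty$. Thus \eqref{defQT} and Lemma \ref{lem-C} give
\begin{equation}\label{QTv}
  |Q(f,g)|_{-1}\lesssim|f|_1|g|_0+|f|_0|g|_1,\qquad
  |T(f,g,h)|_{-1}\lesssim\big(|f|_1|g|_0+|f|_0|g|_1\big)|h|_0 .
\end{equation}
Absolute convergence also justifies the usual symmetrization, which shows that $\int\cC(F)p\,\d v=0$ for $p\in\cK$. Therefore
\begin{equation}\label{orth}
  \la\Gamma_\ep(g),p\ra=0,\qquad g\in\cH_1,\quad p\in\cK .
\end{equation}

\begin{lemma}\label{lem-HN}
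For $f,g,h\in H^N(\R^3;\cH_1)$,
\begin{align*}
  \|Q(f,g)\|_{N,-1}&\lesssim\|\nabla f\|_{N-1,1}\|g\|_{N,0}+\|f\|_{N,0}\|\nabla g\|_{N-1,1},\\
  \|T(f,g,h)\|_{N,-1}&\lesssim\big(\|\nabla f\|_{N-1,1}\|g\|_{N,0}+\|f\|_{N,0}\|\nabla g\|_{N-1,1}\big)\|h\|_{N,0}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{QTv}, the norm $|\cdot|_{-1}$ of the Fourier transform of $Q(f,g)$ is $\lesssim|\hat f|_1*|\hat g|_0+|\hat g|_1*|\hat f|_0$. For $T$ there is one more convolution, with $|\hat h|_0$. Let $\Lambda(\xi)=1+|\xi|$. Since $\Lambda(\xi)^N\lesssim|\xi-\xi'|^N+\Lambda(\xi')^N$, Young's inequality gives, for $\phi_1,\phi_2\geqslant0$,
\begin{align*}
  \|\Lambda^N(\phi_1*\phi_2)\|_{L^2}
  &\lesssim\big\||\xi|^N\phi_1\big\|_{L^2}\|\phi_2\|_{L^1}+\|\phi_1\|_{L^1}\|\Lambda^N\phi_2\|_{L^2}\\
  &\lesssim\big\||\xi|\Lambda^{N-1}\phi_1\big\|_{L^2}\|\Lambda^N\phi_2\|_{L^2}.
\end{align*}
The last step uses $|\xi|^{-1}\Lambda^{1-N}\in L^2(\R^3)$. Apply this inequality once for $Q$ and twice for $T$.
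\end{proof}

\section{The existence of global solutions}\label{sec3}
We solve the linear problem on the whole half-line $t\geqslant0$ and then apply the contraction principle. Let $X$ be the Banach space of real-valued $g\in C([0,\infty);H^N_xL^2_v)$ for which
\[
  \|g\|_X^2=\sup_{t\geqslant0}\|g\|_{N,0}^2+\int_0^\infty\Big\{\frac1{\ep^2}\|g^\perp\|_{N,1}^2+\|\nabla\bP g\|_{N-1,0}^2\Big\}\,\d t
\]
is finite. Since $\nu\simeq1+|v|$, the integral here is comparable to the one in \eqref{energy}. For sources we use the norm
\[
  \|S\|_{*}^2=\int_0^\infty\|S\|_{N,-1}^2\,\d t .
\]
We have $\int_0^\infty\|\nabla g\|_{N-1,1}^2\,\d t\lesssim\|g\|_X^2$, so Lemma \ref{lem-HN} gives
\begin{equation}\label{QTX}
  \|Q(f,g)\|_*\lesssim\|f\|_X\|g\|_X,\qquad\|T(f,g,h)\|_*\lesssim\|f\|_X\|g\|_X\|h\|_X .
\end{equation}

\subsection{Microscopic and macroscopic estimates}
The macroscopic estimate rests on the following observation.

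\begin{lemma}\label{lem-poly}
For $\zeta\in\mathbb{C}$, $\xi\in\R^3$ and complex-valued $f\in\cH_1$,
\[
  (|\zeta|+|\xi|)\,|\bP f|_0\lesssim|(\zeta+iv\cdot\xi)f|_{-1}+(|\zeta|+|\xi|)\,|f^\perp|_1 .
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $|\zeta|+|\xi|=1$. If $p\in\cK+i\cK$ and $|p|_0=1$, then $(\zeta+iv\cdot\xi)p$ is a product of two nonzero polynomials in $v$, so its norm $|\cdot|_{-1}$ is positive. These triples $(\zeta,\xi,p)$ form a compact set, so the norm has a positive lower bound. Hence
\[
  |\bP f|_0\lesssim|(\zeta+iv\cdot\xi)\bP f|_{-1}\leqslant|(\zeta+iv\cdot\xi)f|_{-1}+|f^\perp|_1 .\qedhere
\]
\end{proof}

We shall use J.-L.~Lions' theorem \cite[Chapter 3]{LM} in the following form. Let $\mathcal{A}:\cH_1\to\cH_{-1}$ be bounded, with $\operatorname{Re}\la\mathcal{A}f,f\ra\geqslant c_1|f|_1^2-c_2|f|_0^2$ for some $c_1,c_2>0$. For $f_0\in\cH_0$ and $s\in L^2_{loc}([0,\infty);\cH_{-1})$, the problem $\partial_tf+\mathcal{A}f=s$, $f(0)=f_0$, has a unique solution in $C([0,\infty);\cH_0)\cap L^2_{loc}([0,\infty);\cH_1)$. The solution depends continuously on the data and satisfies $\frac{\d}{\d t}|f|_0^2=2\operatorname{Re}\la\partial_tf,f\ra$.

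\begin{proposition}\label{prop-lin}
Let $g_0\in H^N_xL^2_v$ and $\|S\|_*<\infty$, and assume $\la S,p\ra=0$ for all $p\in\cK$. Then the problem
\[
  \partial_tg+\frac1\ep v\cdot\nabla g+\frac1{\ep^2}Lg=\frac1\ep S,\qquad g|_{t=0}=g_0,
\]
has a unique solution in $X$, and
\begin{equation}\label{lin}
  \|g\|_X\lesssim\|g_0\|_{N,0}+\|S\|_*,\qquad
  \sup_{t\geqslant0}\|g\|_{N,0}^2\leqslant\|g_0\|_{N,0}^2+\lambda^{-1}\|S\|_*^2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\xi\neq0$ and put $f_0=\hat g_0(\xi)$ and $s(t)=\hat S(t,\xi)$. For almost every $\xi$ the quantity
\[
  J=|f_0|_0^2+\lambda^{-1}\int_0^\infty|s|_{-1}^2\,\d t
\]
is finite. The function $f(t)=\hat g(t,\xi)$ must solve
\begin{equation}\label{mode}
  \ep\,\partial_tf+iv\cdot\xi f+\ep^{-1}Lf=s,\qquad f(0)=f_0 .
\end{equation}
Multiplication by $iv\cdot\xi$ is skew-symmetric and bounded from $\cH_1$ to $\cH_{-1}$. By Proposition \ref{prop-L}, Lions' theorem applies to \eqref{mode}. A change of $\xi$ amounts to adding a source in $L^2_{loc}([0,\infty);\cH_{-1})$. So the solution depends continuously on $(\xi,f_0,s)$, and $\hat g$ is measurable.

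\emph{Microscopic estimate.} We have $\la s,f\ra=\la s,f^\perp\ra$. By \eqref{coer},
\[
  \frac{\d}{\d t}|f|_0^2+\frac{2\lambda}{\ep^2}|f^\perp|_1^2\leqslant\frac2\ep|s|_{-1}|f^\perp|_1
  \leqslant\frac{\lambda}{\ep^2}|f^\perp|_1^2+\frac1\lambda|s|_{-1}^2 .
\]
Therefore
\begin{equation}\label{micro}
  \sup_{t\geqslant0}|f|_0^2\leqslant J,\qquad\frac\lambda{\ep^2}\int_0^\infty|f^\perp|_1^2\,\d t\leqslant J .
\end{equation}

\emph{Macroscopic estimate.} Let $z=\sigma+i\tau$ with $\sigma>0$. By \eqref{micro}, the Laplace transform $\tilde f=\int_0^\infty e^{-zt}f\,\d t$ converges in $\cH_1$, and \eqref{mode} gives
\[
  (\ep z+iv\cdot\xi)\tilde f=\ep f_0+\tilde s-\ep^{-1}L\tilde f^\perp .
\]
Apply Lemma \ref{lem-poly} with $\zeta=\ep z$ and multiply by $|\xi|/(|\zeta|+|\xi|)\leqslant1$:
\[
  |\xi|\,|\bP\tilde f|_0\lesssim\frac{\ep|\xi|}{\ep|\tau|+|\xi|}\,|f_0|_0+|\tilde s|_{-1}+\big(\ep^{-1}+|\xi|\big)|\tilde f^\perp|_1 .
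\]
Square this and integrate over $\tau\in\R$. The square of the fraction has integral $2\ep|\xi|$. For the other terms use Plancherel's theorem and \eqref{micro}. Letting $\sigma\downarrow0$, we obtain
\begin{equation}\label{macro}
  |\xi|^2\int_0^\infty|\bP f|_0^2\,\d t\lesssim(1+|\xi|)^2J .
\end{equation}

Now multiply \eqref{micro} by $\sum_{|\alpha|\leqslant N}\xi^{2\alpha}$ and \eqref{macro} by $(1+|\xi|)^{2N-2}$, and integrate in $\xi$. This gives \eqref{lin}. Continuity in time follows from \eqref{micro} by dominated convergence. Uniqueness for \eqref{mode} shows that $g$ is unique and real-valued.
\end{proof}

\subsection{Uniqueness and the Pauli bounds}
Both properties come from the same comparison. No smallness is needed here.

\begin{lemma}\label{lem-uniq}
The problem \eqref{pert} has at most one global solution. If $0\leqslant F_\ep\leqslant1$ initially, this remains true at all times.
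\end{lemma}

\begin{proof}
Let $F=F_\ep$ come from a global solution. Let $G$ be either a second solution with the same data, or the truncation $G=\min\{\max\{F,0\},1\}$ in the case where $0\leqslant F\leqslant1$ initially. We must show that $W=F-G$ vanishes.

For $\frac14\leqslant\gamma\leqslant\frac38$ we have $[mg]_1\lesssim|g|_0$. Also, the truncation satisfies $|G-\mu|\leqslant|F-\mu|$. So in both cases $[F-\mu]_1$ and $[G-\mu]_1$ are bounded in $L^\infty_t(L^2_x\cap L^\infty_x)$, by the embedding $H^2_x\subset L^\infty_x$. Lemma \ref{lem-C} now gives a constant $K_0$, independent of $t$, $x$ and $\gamma\in[\frac14,\frac38]$, such that
\begin{equation}\label{Lip}
  [\cC(F)-\cC(G)]_{-1}\leqslant K_0[W]_1 .
\end{equation}
The same bound with $\mu$ in place of $G$ shows that $[\cC(F)]_{-1}\in L^\infty_tL^2_x$. In particular, $F$ is absolutely continuous along almost every characteristic, and all the integrals below converge.

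In both cases we have
\begin{equation}\label{sub}
  \big(\partial_t+\ep^{-1}v\cdot\nabla\big)W^2\leqslant2\ep^{-2}\big(\cC(F)-\cC(G)\big)W .
\end{equation}
For two solutions this is an equality. For the truncation, $W^2=\operatorname{dist}(F,[0,1])^2$ is a $C^1$ function of $F$ with derivative $2W$, so the left side equals $2\ep^{-2}\cC(F)W$. It remains to check that $\cC(G)W\leqslant0$. Where $W>0$ we have $G=1$, so the gain term in \eqref{coll} vanishes and $\cC(G)\leqslant0$. Where $W<0$ we have $G=0$, so the loss term vanishes and $\cC(G)\geqslant0$.

Put $K=4K_0\ep^{-2}$ and $\gamma(t)=\frac38-Kt$ for $0\leqslant t\leqslant1/(8K)$. From \eqref{Lip} and \eqref{sub},
\[
  \frac{\d}{\d t}\iint W^2e^{\gamma(t)(1+|v|^2)}\,\d v\,\d x
  \leqslant\iint\Big\{\frac K2(1+|v|)-K(1+|v|^2)\Big\}W^2e^{\gamma(t)(1+|v|^2)}\,\d v\,\d x\leqslant0 .
\]
Since $W=0$ at $t=0$, we get $W=0$ on $[0,1/(8K)]$. Repeat the argument on successive intervals of the same length.
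\end{proof}

\subsection{The global solution}
\begin{proof}[{\bf Proof of Theorem \ref{th1}}]
For $g\in X$, let $\Psi(g)$ be the solution given by Proposition \ref{prop-lin} with datum $g_{\ep,0}$ and source $S=\Gamma_\ep(g)$. This source is admissible by \eqref{orth} and \eqref{QTX}. By \eqref{QTX} and \eqref{lin}, there is $C_1$, depending only on $N$, such that
\[
  \|\Psi(0)\|_X\leqslant C_1\cE_N(g_{\ep,0}),\qquad\|\Psi(f)-\Psi(g)\|_X\leqslant C_1r\|f-g\|_X
\]
whenever $\|f\|_X,\|g\|_X\leqslant r\leqslant1$. Take $r=2C_1\cE_N(g_{\ep,0})$. If $\delta_0$ is small, then $r\leqslant1$ and $C_1r\leqslant\frac12$. So $\Psi$ is a contraction of the closed ball of radius $r$ in $X$. Its fixed point $g_\ep$ solves \eqref{pert} and satisfies
\begin{equation}\label{bound}
  \|g_\ep\|_X\lesssim\cE_N(g_{\ep,0})\leqslant\delta_0 .
\end{equation}
By \eqref{bound}, the integral in \eqref{energy} is at most $C\cE_N(g_{\ep,0})^2$. By \eqref{QTX} and the second inequality in \eqref{lin}, the supremum is at most $(1+C\delta_0^2)\cE_N(g_{\ep,0})^2$. Here $C$ depends only on $N$. Thus \eqref{energy} holds when $C(c_0+\delta_0^2)\leqslant\Theta-1$. Lemma \ref{lem-uniq} gives the remaining assertions.
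\end{proof}

\section{Limit to the incompressible Navier-Stokes-Fourier equations}\label{sec4}
We first show that the acoustic part of $g_\ep$ is small, and then compare the incompressible parts for two values of $\ep$. Throughout we assume \eqref{bound} with $\delta_0\leqslant1$. The equation \eqref{pert} holds in $L^2_{loc}([0,\infty);H^{N-1}(\R^3;\cH_{-1}))$, so it can be paired with any element of $\cH_1$.

\subsection{Conservation laws and acoustic waves}
Since $\partial_{v_i}m=-v_i(1-2\mu)m$, integration by parts gives, for every polynomial $\phi$,
\begin{equation}\label{ibp}
  \la(1-2\mu)v_i\phi\ra=\la\partial_{v_i}\phi\ra .
\end{equation}
In particular, $C_A=\la\psi^2+2v_1^2\psi\ra=\la\psi^2\ra$. The functions $v_1,v_2,v_3,\psi,|v|^2/3$ form an orthogonal basis of $\cK$, and we write
\[
  \bP g_\ep=u_\ep\cdot v+\theta_\ep\psi+q_\ep\frac{|v|^2}3,\qquad w_\ep=\cP u_\ep\cdot v+\theta_\ep\psi .
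\]
Thus $u_\ep=E_2^{-1}\la vg_\ep\ra$ and $\theta_\ep=C_A^{-1}\la\psi g_\ep\ra$. The initial values of $u_\ep,\theta_\ep,q_\ep$ do not depend on $\ep$. From $1=(\frac12|v|^2-\psi)/K_A$ we find
\[
  u_\ep(0)=\ru_0,\qquad\theta_\ep(0)=\theta_0-\frac{\rho_0+\theta_0}{K_A}=\frac{K_g\theta_0-\rho_0}{K_g+1}.
\]
Define the fluxes $\bA=\ep^{-1}\la Ag_\ep\ra$ and $\bB=\ep^{-1}\la Bg_\ep\ra$. They involve only $g_\ep^\perp$, so \eqref{bound} gives
\begin{equation}\label{fluxbound}
  \|\bA\|_{L^2H^N}+\|\bB\|_{L^2H^N}\lesssim1 .
\end{equation}
Let $c=(2K_A/3)^{1/2}$. Then $\frac13|v|^2v=\frac23A+c^2v$ and $\frac19\la|v|^4\ra=c^2E_2$. Pairing \eqref{pert} with $v$, $|v|^2/3$ and $\psi$, and using \eqref{orth}, we get
\begin{equation}\label{cons}
  \partial_tu_\ep+\frac{c^2}\ep\nabla q_\ep=-\frac{\nabla\cdot\bB}{E_2},\qquad
  \partial_tq_\ep+\frac1\ep\nabla\cdot u_\ep=-\frac{\nabla\cdot\bA}{K_AE_2},\qquad
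  \partial_t\theta_\ep=-\frac{\nabla\cdot\bA}{C_A}.
\end{equation}
We shall use Strichartz's inequality \cite{St}:
\begin{equation}\label{Str}
  \|e^{it|D|}\phi\|_{L^4(\R\times\R^3)}\lesssim\|\phi\|_{\dot H^{1/2}(\R^3)} .
\end{equation}

\begin{lemma}\label{lem-ac}
The acoustic variables satisfy
\begin{equation}\label{acoustic}
  \|q_\ep\|_{L^4L^4}+\|u_\ep-\cP u_\ep\|_{L^4L^4}\lesssim\ep^{1/4}.
\end{equation}
Moreover, for each $t_1>0$, $\int_0^{t_1}(q_\ep,u_\ep-\cP u_\ep)\,\d t\to0$ in $L^2(\R^3)$ as $\ep\to0$.
\end{lemma}

\begin{proof}
Put $a=cq_\ep+i|D|^{-1}\nabla\cdot u_\ep$. Then $q_\ep=\operatorname{Re}a/c$ and $u_\ep-\cP u_\ep=-\nabla|D|^{-1}\operatorname{Im}a$. The Riesz transforms are bounded on $L^2$ and $L^4$, so it suffices to prove both claims for $a$. By \eqref{bound}, \eqref{fluxbound} and the first two equations of \eqref{cons},
\[
  \partial_ta-\frac{ic}\ep|D|a=|D|h,\qquad\text{where}\quad\|a\|_{L^\infty L^2}+\|\nabla a\|_{L^2L^2}+\|h\|_{L^2H^2}\lesssim1 .
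\]
Let $I=[n,n+1]$ with $n\in\{0,1,2,\dots\}$, and let $t_0\in I$. Write Duhamel's formula on $I$ starting from $t_0$. Minkowski's inequality and \eqref{Str}, with time rescaled by $c/\ep$, give
\[
  \|a\|_{L^4(I\times\R^3)}\lesssim\ep^{1/4}\Big(\|a(t_0)\|_{\dot H^{1/2}}+\int_I\|h\|_{H^2}\,\d t\Big).
\]
Take the fourth power, use $\|a\|_{\dot H^{1/2}}^4\leqslant\|a\|_{L^2}^2\|\nabla a\|_{L^2}^2$, and average over $t_0\in I$:
\[
  \|a\|_{L^4(I\times\R^3)}^4\lesssim\ep\int_I\|\nabla a\|_{L^2}^2\,\d t+\ep\Big(\int_I\|h\|_{H^2}^2\,\d t\Big)^2
  \lesssim\ep\int_I\big(\|\nabla a\|_{L^2}^2+\|h\|_{H^2}^2\big)\,\d t .
\]
Summing over $n$ proves \eqref{acoustic}.

For the second claim, let $k(t,\xi)=\int_0^te^{ics|\xi|/\ep}\,\d s$, so that $|k|\leqslant\min\{t,2\ep/(c|\xi|)\}$. Duhamel's formula gives
\[
  \int_0^{t_1}\hat a\,\d t=k(t_1,\xi)\,\hat a(0,\xi)+\int_0^{t_1}k(t_1-s,\xi)\,|\xi|\,\hat h(s,\xi)\,\d s .
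\]
Since $a(0)$ does not depend on $\ep$, the first term tends to $0$ in $L^2$ by dominated convergence. The $L^2$ norm of the second term is $\lesssim\ep\sqrt{t_1}$.
\end{proof}

\subsection{The limiting equations}
For $U=(\ru,\theta)$ with $\nabla\cdot\ru=0$, the equations \eqref{NSF} with the pressure eliminated read
\begin{equation}\label{NSF2}
  \partial_tU-\mathsf{D}\Delta U+\cF(U)=0,
\end{equation}
where
\[
  \mathsf{D}U=\Big(\frac{\nu_*}{E_2}\ru,\frac{\kappa_*}{C_A}\theta\Big),\qquad
  \cF(U)=\big(\cP\nabla\cdot(\ru\otimes\ru),\,\nabla\cdot(\theta\ru)\big).
\]
Let $Y$ be the Banach space of $U\in C([0,\infty);L^2(\R^3))$ for which $\|U\|_Y=\|U\|_{L^\infty L^2}+\|\nabla U\|_{L^2L^2}$ is finite. By \eqref{bound}, $U_\ep=(\cP u_\ep,\theta_\ep)$ belongs to $Y$.

\begin{lemma}\label{lem-approx}
There are $Z_\ep$ and $R_\ep$ with $\|Z_\ep\|_Y\lesssim1$ and $\|R_\ep\|_{L^2L^2}\lesssim\ep^{1/4}$ such that
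\begin{equation}\label{approx}
  \partial_t(U_\ep-\ep Z_\ep)-\mathsf{D}\Delta U_\ep+\cF(U_\ep)=\nabla\cdot R_\ep .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be a component of $A$ or $B$. Pairing \eqref{pert} with $\ep\Phi^\sharp$ gives
\begin{equation}\label{flux}
  \ep^{-1}\la\Phi g_\ep\ra=\la\Phi^\sharp Q(w_\ep,w_\ep)\ra-\la\Phi^\sharp\,v\cdot\nabla\bP g_\ep\ra-\ep\,\partial_t\la\Phi^\sharp g_\ep\ra+R_\Phi,
\end{equation}
where
\[
  R_\Phi=\big\la\Phi^\sharp\big\{Q(g_\ep,g_\ep)-Q(w_\ep,w_\ep)+\ep T(g_\ep,g_\ep,g_\ep)-v\cdot\nabla g_\ep^\perp\big\}\big\ra .
\]

\emph{The remainder.} Since $\Phi^\sharp\in\cH_1$, the last two terms of $R_\Phi$ are $O(\ep)$ in $L^2L^2$, by \eqref{QTX} and \eqref{bound}. Next, \eqref{QTv} and $|g_\ep|_1\lesssim|g_\ep|_0+|g_\ep^\perp|_1$ give
\begin{align*}
  |Q(g_\ep,g_\ep)-Q(\bP g_\ep,\bP g_\ep)|_{-1}&\lesssim|g_\ep^\perp|_1|g_\ep|_0,\\
  |Q(\bP g_\ep,\bP g_\ep)-Q(w_\ep,w_\ep)|_{-1}&\lesssim|\bP g_\ep-w_\ep|_0\big(|\bP g_\ep|_0+|w_\ep|_0\big).
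\end{align*}
The first right side is $O(\ep)$ in $L^2L^2$, because $|g_\ep|_0$ is bounded in $(t,x)$. In the second, the first factor is $O(\ep^{1/4})$ in $L^4L^4$ by \eqref{acoustic}. The other factor is bounded in $L^4L^4$, by \eqref{bound} and the inequality $\|\phi\|_{L^4}^4\lesssim\|\phi\|_{H^1}^2\|\nabla\phi\|_{L^2}^2$. Hence $\|R_\Phi\|_{L^2L^2}\lesssim\ep^{1/4}$.

\emph{The convection terms.} For $p\in\cK$ and $s\in\R$, the integrand in \eqref{coll} vanishes identically when $F$ is
\[
  \frac1{1+e^{|v|^2/2-1-sp}}=\mu+smp+\frac{s^2}2m(1-2\mu)p^2+O(s^3).
\]
Take the coefficient of $s^2$ in that integrand at fixed $(v,v_*,\omega)$, and then integrate. This gives $Q(p,p)=\frac12L\big((1-2\mu)p^2\big)$. Therefore $\la\Phi^\sharp Q(w_\ep,w_\ep)\ra=\frac12\la(1-2\mu)\Phi w_\ep^2\ra$. By the radial symmetry of $\mu$, the definition of $C_A$ and \eqref{ibp},
\[
  \la A^\sharp Q(w_\ep,w_\ep)\ra=C_A\theta_\ep\cP u_\ep,\qquad
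  \la B^\sharp Q(w_\ep,w_\ep)\ra=E_2\Big(\cP u_\ep\otimes\cP u_\ep-\frac13|\cP u_\ep|^2I\Big).
\]

\emph{The diffusion terms.} We have
\[
  (v\cdot\nabla\bP g_\ep)^\perp=B:\nabla u_\ep+A\cdot\nabla\big(\theta_\ep+\tfrac23q_\ep\big).
\]
Since $L$ commutes with orthogonal transformations, the pairings of $A^\sharp,B^\sharp$ with $A,B$ are isotropic tensors. As $B$ is symmetric and traceless, this means that $\la A_i^\sharp B_{jk}\ra=\la B_{jk}^\sharp A_i\ra=0$ and
\[
  \la A_i^\sharp A_j\ra=\kappa_*\delta_{ij},\qquad
  \la B_{ij}^\sharp B_{kl}\ra=\nu_*\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big).
\]
It follows that
\[
  \cP\nabla\cdot\la B^\sharp\,v\cdot\nabla\bP g_\ep\ra=\nu_*\Delta\cP u_\ep,\qquad
  \la A^\sharp\,v\cdot\nabla\bP g_\ep\ra=\kappa_*\nabla\theta_\ep+\tfrac23\kappa_*\nabla q_\ep .
\]
By the first equation of \eqref{cons}, the last term is
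\[
  \tfrac23\kappa_*\nabla q_\ep=-\frac{\ep\kappa_*}{K_A}\Big(\partial_tu_\ep+\frac{\nabla\cdot\bB}{E_2}\Big).
\]

Now insert \eqref{flux} into the Leray projection of the first equation of \eqref{cons}, and into the third equation. We obtain \eqref{approx} with
\begin{align*}
  Z_\ep&=\Big(\frac1{E_2}\cP\nabla\cdot\la B^\sharp g_\ep\ra,\ \frac1{C_A}\nabla\cdot\Big\{\la A^\sharp g_\ep\ra-\frac{\kappa_*}{K_A}u_\ep\Big\}\Big),\\
  R_\ep&=-\Big(\frac1{E_2}\cP R_B,\ \frac1{C_A}\Big\{R_A+\frac{\ep\kappa_*}{K_AE_2}\nabla\cdot\bB\Big\}\Big).
\end{align*}
In $\cP R_B$, the projection acts on the index that the divergence does not contract. The bound for $Z_\ep$ follows from \eqref{bound}, since $N\geqslant2$. The bound for $R_\ep$ follows from that for $R_\Phi$ and \eqref{fluxbound}.
\end{proof}

\subsection{Convergence}
\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
If $W\in Y$ solves $\partial_tW-\mathsf{D}\Delta W=\nabla\cdot G$, the energy inequality for the heat equation gives
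\begin{equation}\label{heat}
  \|W\|_Y\lesssim\|W(0)\|_{L^2}+\|G\|_{L^2L^2}.
\end{equation}
Let $0<\ep'<\ep<1$. The difference $\cF(U_\ep)-\cF(U_{\ep'})$ is the divergence of a field whose $L^2L^2$ norm is
\[
  \lesssim\|U_\ep-U_{\ep'}\|_{L^2L^6}\big(\|U_\ep\|_{L^\infty L^3}+\|U_{\ep'}\|_{L^\infty L^3}\big)
  \lesssim\delta_0\|U_\ep-U_{\ep'}\|_Y ,
\]
by Sobolev's inequality and \eqref{bound}. Apply \eqref{heat} to $W=(U_\ep-\ep Z_\ep)-(U_{\ep'}-\ep'Z_{\ep'})$, using \eqref{approx} for $\ep$ and for $\ep'$. We have $U_\ep(0)=U_{\ep'}(0)$, and the terms containing $Z_\ep$ or $Z_{\ep'}$ contribute $O(\ep)$. Hence
\[
  \|U_\ep-U_{\ep'}\|_Y\lesssim\delta_0\|U_\ep-U_{\ep'}\|_Y+\ep^{1/4}.
\]
For small $\delta_0$ the first term on the right is absorbed. So $U_\ep$ converges in $Y$ to some $U=(\ru,\theta)$, and
\[
  \|U_\ep-U\|_Y\lesssim\ep^{1/4}.
\]
Passing to the limit in \eqref{approx} shows that $U$ solves \eqref{NSF2}. It has the initial values in \eqref{NSF}, and $\nabla\cdot\ru=0$. By \eqref{bound} and weak lower semicontinuity, $\sup_t\|U\|_{H^N}\lesssim\delta_0$. Interpolation between $L^2$ and $H^N$ gives \eqref{rate}. In particular $U\in C([0,\infty);H^{N-1})$, since it is a uniform limit of continuous functions.

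Let $U'$ be another solution in the same class. Both $U$ and $U'$ are bounded in $(t,x)$. So \eqref{heat} on $[0,t_1]$ gives
\[
  \sup_{[0,t_1]}\|U-U'\|_{L^2}\leqslant C\sqrt{t_1}\,\sup_{[0,t_1]}\|U-U'\|_{L^2},
\]
where $C$ depends only on these bounds. Thus $U=U'$ on a short interval, and then for all times by iteration.

It remains to prove \eqref{weak}. Write
\[
  g_\ep-\ru\cdot v-\theta\psi=(w_\ep-\ru\cdot v-\theta\psi)+(\bP g_\ep-w_\ep)+g_\ep^\perp .
\]
The integrals of the three terms over $[0,t_1]$ tend to $0$ in $L^2_xL^2_v$, by \eqref{rate}, Lemma \ref{lem-ac} and \eqref{bound} respectively. This proves \eqref{weak} for $\eta=N$ when $\chi$ is a step function. The left side of the last display is bounded in $L^\infty([0,\infty);H^N_xL^2_v)$, uniformly in $\ep$. Density of step functions in $L^1(0,\infty)$ and interpolation give \eqref{weak} for all $\chi$ and $\eta$.
\end{proof}

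\begin{thebibliography}{99}

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack, Variational methods for the kinetic Fokker-Planck equation, {\em Anal. PDE} {\bf 17} (2024), 1953--2010.

\bibitem{BGL} C. Bardos, F. Golse and C. D. Levermore, Fluid dynamic limits of kinetic equations I: formal derivations, {\em J. Stat. Phys.} {\bf 63} (1991), 323--344.

\bibitem{BU} C. Bardos and S. Ukai, The classical incompressible Navier-Stokes limit of the Boltzmann equation, {\em Math. Models Methods Appl. Sci.} {\bf 1} (1991), 235--257.

\bibitem{Ca} T. Carleman, {\it Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz}, Almqvist \& Wiksells, Uppsala, 1957.

\bibitem{CHH} Y.-P. Choi, B.-H. Hwang and J.-H. Hyun, Incompressible Navier-Stokes-Fourier limit from a nonlinear quantum Fokker-Planck equation, arXiv:2607.27583.

\bibitem{Da} R. Danchin, Zero Mach number limit in critical spaces for compressible Navier-Stokes equations, {\em Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 35} (2002), 27--75.

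\bibitem{DG} B. Desjardins and E. Grenier, Low Mach number limit of viscous compressible flows in the whole space, {\em Proc. R. Soc. Lond. Ser. A} {\bf 455} (1999), 2271--2279.

\bibitem{Do} J. Dolbeault, Kinetic models and quantum effects: a modified Boltzmann equation for Fermi-Dirac particles, {\em Arch. Ration. Mech. Anal.} {\bf 127} (1994), 101--131.

\bibitem{EP} R. S. Ellis and M. A. Pinsky, The first and second fluid approximations to the linearized Boltzmann equation, {\em J. Math. Pures Appl.} {\bf 54} (1975), 125--156.

\bibitem{GT} I. Gallagher and I. Tristani, On the convergence of smooth solutions from Boltzmann to Navier-Stokes, {\em Ann. H. Lebesgue} {\bf 3} (2020), 561--614.

\bibitem{Ge} P. Gervais, Incompressible Navier-Stokes limit of non-bilinear kinetic equations and application to the BGK, nonlinear Fokker-Planck and Boltzmann-Fermi-Dirac equations, arXiv:2607.18939.

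\bibitem{GL} P. Gervais and B. Lods, Hydrodynamic limits for kinetic equations preserving mass, momentum and energy: a spectral and unified approach in the presence of a spectral gap, arXiv:2304.11698.

\bibitem{Gr} H. Grad, Asymptotic theory of the Boltzmann equation II, in: {\it Rarefied Gas Dynamics} (Paris, 1962), Vol. I, Academic Press, New York, 1963, 26--59.

\bibitem{Guo1} Y. Guo, The Boltzmann equation in the whole space, {\em Indiana Univ. Math. J.} {\bf 53} (2004), 1081--1094.

\bibitem{Guo2} Y. Guo, Boltzmann diffusive limit beyond the Navier-Stokes approximation, {\em Comm. Pure Appl. Math.} {\bf 59} (2006), 626--687.

\bibitem{JWZ} N. Jiang, C. Wang and K. Zhou, The incompressible Navier-Stokes-Fourier limits from Boltzmann-Fermi-Dirac equation for low regularity data, arXiv:2509.21030.

\bibitem{JXZ} N. Jiang, L. Xiong and K. Zhou, The incompressible Navier-Stokes-Fourier limit from Boltzmann-Fermi-Dirac equation, {\em J. Differential Equations} {\bf 308} (2022), 77--129; arXiv:2102.02656.

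\bibitem{JXuZ} N. Jiang, C.-J. Xu and H. Zhao, Incompressible Navier-Stokes-Fourier limit from the Boltzmann equation: classical solutions, {\em Indiana Univ. Math. J.} {\bf 67} (2018), 1817--1855.

\bibitem{LM} J.-L. Lions and E. Magenes, {\it Non-homogeneous boundary value problems and applications}, Vol. I, Springer-Verlag, Berlin, 1972.

\bibitem{PLL} P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications III, {\em J. Math. Kyoto Univ.} {\bf 34} (1994), 539--584.

\bibitem{Mo} C. Mouhot, Explicit coercivity estimates for the linearized Boltzmann and Landau operators, {\em Comm. Partial Differential Equations} {\bf 31} (2006), 1321--1348.

\bibitem{No} L. W. Nordheim, On the kinetic method in the new statistics and its application in the electron theory of conductivity, {\em Proc. R. Soc. Lond. Ser. A} {\bf 119} (1928), 689--698.

\bibitem{OW} Z. Ouyang and L. Wu, On the quantum Boltzmann equation near Maxwellian and vacuum, arXiv:2102.00657.

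\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, {\em Hokkaido Math. J.} {\bf 14} (1985), 249--275.

\bibitem{St} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, {\em Duke Math. J.} {\bf 44} (1977), 705--714.

\bibitem{UU} E. A. Uehling and G. E. Uhlenbeck, Transport phenomena in Einstein-Bose and Fermi-Dirac gases I, {\em Phys. Rev.} {\bf 43} (1933), 552--561.

\bibitem{Uk} S. Ukai, Local solutions in Gevrey classes to the nonlinear Boltzmann equation without cutoff, {\em Japan J. Appl. Math.} {\bf 1} (1984), 141--156.

\bibitem{Za} T. Zakrevskiy, {\it Kinetic models in the near-equilibrium regime}, Thesis, \'Ecole Polytechnique, 2015.

\end{thebibliography}
\end{document}
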